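\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{corstar}[thmstar]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fb}{\partial_F}
\newcommand{\veps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rmd}{\,\mathrm{d}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\begin{center}
\textbf{\LARGE Simple groups with a cocompact amenable subgroup:\\[0.3em]
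trees, Gelfand pairs and the Furstenberg boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.85\linewidth}
\textbf{Abstract}.
We determine which compactly generated, topologically simple, locally decomposable groups contain a cocompact amenable closed subgroup. They are exactly those that act on a locally finite tree, 2-transitively on its ends and with amenable vertex stabilisers. No action on a geometric object is assumed. Such a group has a Gelfand pair if and only if its action on the tree is proper, which solves a problem of Raum. The proof rests on a dichotomy for transitive, locally decomposable boundary actions. For simple groups admitting such an action, it also characterises simplicity of the crossed product with the Furstenberg boundary.
\end{minipage}
\end{center}

\section{Introduction}

A simple algebraic group over a local field contains a cocompact amenable closed subgroup, namely a minimal parabolic, and it forms a Gelfand pair with a special maximal compact subgroup. Both features are shared by the closed automorphism groups of a locally finite tree that act 2-transitively on its ends.

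Cocompact amenable subgroups have come to play a central role in the representation theory of general locally compact groups. Raum \cite{Raum} proved that a non-trivial unimodular group containing one is not $\mathrm C^*$-simple. Monod \cite{Monod} proved that every Gelfand pair provides one, and Caprace, Kalantar and Monod \cite{CKM} conjectured that so does the type I property. One would therefore like to know which groups have such a subgroup. We answer this question for the simple groups that are \emph{locally decomposable}, meaning that some compact open subgroup is the direct product of two infinite closed subgroups. A tree is called \emph{thick} if all its vertices have valence at least three.

\begin{thmstar}\label{thm:main}
Let $G$ be a compactly generated, topologically simple, totally disconnected locally compact group that is locally decomposable. Then the following statements are equivalent.
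\begin{enumerate}
\item $G$ contains a cocompact amenable closed subgroup.
\item $G$ acts continuously and faithfully on a thick locally finite tree $T$, with amenable vertex stabilisers and 2-transitively on $\partial T$.
\end{enumerate}
In this case $\partial T$ is the Furstenberg boundary of $G$, and $G$ admits a Gelfand pair if and only if its action on $T$ is proper.
\end{thmstar}

Locally decomposable groups are a main source of non-linear simple groups. They include the simple groups of Burger--Mozes, Smith and Le Boudec, and the Neretin groups. The closest earlier classifications of groups with a cocompact amenable subgroup start from a proper action on a space of non-positive curvature.
\begin{itemize}
\item Caprace and Monod \cite{CM15} treat groups acting properly and cocompactly on CAT(0) spaces, and find products of semisimple groups and of closed groups of tree automorphisms.
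\item Caprace, Cornulier, Monod and Tessera \cite{CCMT} treat non-amenable hyperbolic groups, and find rank one Lie groups and closed groups of tree automorphisms.
\end{itemize}
In the opposite direction, Caprace, Le Boudec and Matte Bon \cite{CLM} showed that the Neretin groups have no cocompact amenable subgroup. In Theorem \ref{thm:main} the tree has to be constructed from the group, and the action on it need not be proper. The proper case consists of groups whose type I property was recently established by Houdayer and Morando \cite{HM}.

Raum observed that the totally disconnected groups in the two classifications above have Gelfand pairs. He asked for non-discrete topologically simple groups with a cocompact amenable closed subgroup but without a Gelfand pair \cite[Problem 1.1]{Raum}. Theorem \ref{thm:main} identifies all compactly generated, locally decomposable solutions, and there are infinitely many.

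\begin{corstar}\label{cor:examples}
For every prime $p \geq 5$, Le Boudec's group $G(\mathrm{PSL}_2(\mathbb F_p), \mathrm{Alt}(p+1))^*$ is non-discrete, compactly generated and simple. It contains a cocompact amenable closed subgroup and admits no Gelfand pair.
\end{corstar}

These groups and their basic properties are due to Le Boudec \cite{LB}, and the corollary by itself may be known to experts. We do not reach a classification of all simple groups with a cocompact amenable subgroup. Our result suggests the following form for it.

\begin{problem}\label{prob}
Let $G$ be a non-amenable, compactly generated, topologically simple, totally disconnected locally compact group with a cocompact amenable closed subgroup. Must $G$ be algebraic over a local field or satisfy (ii) of Theorem \ref{thm:main}?
\end{problem}

We now outline the proof. By work of Caprace, Reid and Willis \cite{CRW1,CRW2}, a group as in Theorem \ref{thm:main} has a locally decomposable boundary action. A cocompact amenable subgroup makes this action transitive. Our main technical result says that there are only two kinds of such actions: those coming from a tree, and those resembling the action of a Neretin group. The terminology is recalled in Section \ref{sec:prelim}.

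\begin{thmstar}\label{thm:dichotomy}
Let $G$ be a second countable totally disconnected locally compact group with a faithful, transitive, locally decomposable boundary action on a Cantor set $\Omega$. Then exactly one of the following statements holds.
\begin{enumerate}
\item $G$ acts continuously on a thick locally finite tree $T$ such that $\Omega \cong \partial T$ equivariantly.
\item The rigid stabiliser of every non-empty clopen set $C \subset \Omega$ is extremely proximal on $C$.
\end{enumerate}
\end{thmstar}

For simple groups it follows that the action on the Furstenberg boundary $\fb G$ is either transitive or free. This gives a converse to \cite[Corollary 3.3]{Raum} in our setting.

\begin{thmstar}\label{thm:zero-one}
Let $G$ be as in Theorem \ref{thm:dichotomy} and topologically simple. Then either $\Omega \cong \partial T$ for a thick locally finite tree on which $G$ acts with amenable vertex stabilisers, or $G$ acts freely on $\fb G$. Consequently, $\mathrm C(\fb G) \rtimes_r G$ is simple if and only if $G$ contains no cocompact amenable closed subgroup.
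\end{thmstar}

Two ingredients drive the proof of Theorem \ref{thm:dichotomy}. First, in a compact open subgroup, elements whose support has small measure are close to the identity. Combined with Furstenberg's martingales \cite{Furstenberg}, this turns the mere absence of an invariant measure into extreme proximality. Second, if rigid stabilisers do preserve measures, then these measures assemble into an invariant cross-ratio, from which the tree is recovered.

Several ideas are borrowed. Contraction of elements of small support goes back to \cite{CRW2}, and the splitting of a compressible action into finitely many proximal pieces appears in \cite{CL}. In \cite{CMR}, trees are obtained from compact subgroups with shrinking conjugates. Proposition \ref{prop:free} adapts an argument of Le Boudec and Matte Bon \cite{LBMB} for discrete groups. The shape of Theorem \ref{thm:dichotomy} recalls the classification of Jordan permutation groups \cite{AN}, which we do not use.

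\section{Preliminaries}\label{sec:prelim}

All locally compact groups are second countable, and all actions are continuous. Second countability is automatic in Theorem \ref{thm:main}, by the Kakutani--Kodaira theorem.

\subsection{Totally disconnected groups}

\textit{Gelfand pairs}. A compact subgroup $K \leq G$ forms a Gelfand pair with $G$ if the convolution algebra $\mathrm C_{\mathrm c}(K \backslash G / K)$ is commutative. This property passes to larger compact subgroups. So if $G$ is totally disconnected, we may take $K$ to be open. Comparing supports then gives $KgKhK = KhKgK$ for all $g,h \in G$.

\textit{Relative amenability}. A closed subgroup $H \leq G$ is relatively amenable if it fixes a probability measure on every compact $G$-space. In that case $H \cap W$ is relatively amenable in $W$ for every open subgroup $W \leq G$ \cite[Lemma 11]{CM14}. Hence its image in any discrete quotient of $W$ is amenable. We call $H$ \emph{confined} if some compact subset of $G \setminus \{e\}$ meets all conjugates of $H$.

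\textit{Residually finite groups}. Suppose that the open subgroups of finite index in a totally disconnected locally compact group intersect trivially. Then each of its compactly generated open subgroups has a compact open normal subgroup \cite[Corollary 4.1]{CM11}. If the group is non-amenable, it therefore has an open subgroup $E$ with a compact open normal subgroup $N$ such that $E/N$ is non-amenable.

\textit{Two classical lemmas}. A finite conjugation invariant set of torsion elements generates a finite group (Dietzmann). If a group is covered by finitely many cosets of subgroups, one of these subgroups has finite index (B.~H.~Neumann).

\subsection{Boundaries}

A compact $G$-space is a \emph{boundary} if the orbit closure of every probability measure contains all point masses. Every boundary is a quotient of the Furstenberg boundary $\fb G$, and has no equivariant continuous self-map except the identity \cite{Furstenberg}.

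An action of a group $H$ on a Cantor set $B$ is \emph{extremely proximal} if for all non-empty clopen sets $D, D' \subset B$ there is $h \in H$ with $h(B \setminus D) \subset D'$. Then $B$ is a boundary, and in particular carries no invariant probability measure.

\begin{lemma}\label{lem:transitive}
A cocompact amenable closed subgroup $P \leq G$ fixes a point in every $G$-boundary. So $G$ acts transitively on every boundary, and does not act freely on $\fb G$ unless $G$ is compact.
\end{lemma}
\begin{proof}
The $G$-orbit of a $P$-invariant probability measure is compact. It therefore contains all point masses.
\end{proof}

The \emph{rigid stabiliser} $R(C)$ of a clopen subset $C$ of a $G$-space $\Omega$ is the pointwise stabiliser of $\Omega \setminus C$.

\begin{theorem}[Caprace--Le Boudec--Matte Bon {\cite[Theorems 1.2 and 1.3]{CLM}}]\label{thm:CLM}
A totally disconnected locally compact group $G$ acts freely on $\fb G$ if and only if no relatively amenable closed subgroup is confined. This is the case if $G$ acts faithfully on a totally disconnected compact space in which every non-empty clopen set $C$ is a boundary for $R(C)$.
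\end{theorem}

\subsection{Locally decomposable actions}\label{sec:ld}

A faithful action of $G$ on a totally disconnected compact space $\Omega$ is \emph{locally decomposable} if $R(C)R(\Omega \setminus C)$ is open for every clopen set $C$. By the open mapping theorem, this subgroup is then topologically the direct product of its two factors. The same follows for the product of the rigid stabilisers of any clopen partition.

The next statement concerns the Stone space of the local decomposition lattice. It combines \cite[Theorems I and II]{CRW1} with \cite[Theorems A and J]{CRW2}.

\begin{theorem}[Caprace--Reid--Willis]\label{thm:CRW}
Every group as in Theorem \ref{thm:main} has a faithful, locally decomposable boundary action on an infinite totally disconnected compact space.
\end{theorem}

\textit{Standing assumption}. In Sections \ref{sec:compress} and \ref{sec:dichotomy}, the totally disconnected group $G$ acts faithfully, transitively and locally decomposably on a Cantor set $\Omega$, with a compatible metric $d$. For a compact open subgroup $K$ we write $R_K(C) = R(C) \cap K$.

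\textit{Open orbits}. Since $\Omega$ is a homogeneous space, every open subgroup has finitely many orbits, and they are clopen. Applying this to $R_K(C) R_K(\Omega \setminus C)$, we see that
\begin{equation}\label{eq:orbits}
  R_K(C) \text{ has finitely many orbits in } C, \text{ all of them clopen.}
\end{equation}
In particular, open subgroups have open orbits on the space of pairs of distinct points.

\textit{Jacobians}. Let $\nu$ be a finite $K$-invariant measure of full support on $\Omega$. Each orbit of a compact group carries a unique invariant probability measure. Applied to the orbits of $K \cap g^{-1}Kg$, this gives a locally constant function $J \colon G \times \Omega \to (0,\infty)$ with
\[
  \nu(gE) = \int_E J(g,y) \rmd\nu(y), \qquad J(gh,y) = J(g,hy)J(h,y), \qquad J(k,y) = 1 \quad (k \in K).
\]

\subsection{Groups acting on trees}

If $T$ is thick and locally finite, and $L \leq \Aut(T)$ is closed and 2-transitive on $\partial T$, then every vertex stabiliser is transitive on each sphere around that vertex \cite[Lemma 3.1.1]{BM}. We recognise such groups by the following criterion.

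\begin{theorem}[\cite{CD,CCMT}]\label{thm:recognition}
Let $\Omega$ be a Cantor set and let $L \leq \Homeo(\Omega)$ be a locally compact subgroup. Assume that $L$ acts 2-transitively on $\Omega$, and properly and cocompactly on the space $\Omega^{(3)}$ of triples of distinct points. Then $L$ is a closed subgroup of $\Aut(T)$ for a thick locally finite tree $T$, and $\Omega \cong \partial T$ equivariantly.
\end{theorem}

Indeed, by Carette and Dreesen's locally compact version of Bowditch's theorem \cite{CD}, $L$ is hyperbolic with Gromov boundary $\Omega$. It is totally disconnected, and its action on the boundary is faithful and 2-transitive. So \cite[Theorem 8.1]{CCMT} provides a tree. We pass to the minimal invariant subtree and suppress the vertices of valence two.

\section{Compressing clopen sets}\label{sec:compress}

The aim of this section is Proposition \ref{prop:compress}, which produces extreme proximality from the absence of an invariant measure.

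\subsection{Elements of small support}

Fix $K$ and $\nu$ as in Section \ref{sec:ld}.

\begin{lemma}\label{lem:small}
For every open subgroup $V \leq K$ there is $\veps > 0$ such that $R_K(F) \subset V$ for all clopen sets $F$ with $\nu(F) \leq \veps$.
\end{lemma}
\begin{proof}
Every $k \in K \setminus V$ moves some non-empty clopen set off itself, and so do all elements close to $k$. By compactness there are non-empty clopen sets $D_1, \dots, D_m$ such that each element of $K \setminus V$ moves all points of some $D_i$. Any $\veps < \min_i \nu(D_i)$ will do.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\Sigma \subset G$ be compact. There is $\veps > 0$ such that the following holds for every clopen set $F$ and every sequence $e = g_0, g_1, \dots$ with $g_{j+1}g_j^{-1} \in \Sigma$.
\begin{enumerate}
\item If $\nu(g_jF) \leq \veps$ for $0 \leq j < n$, then $g_n R_K(F) g_n^{-1} \subset R_K(g_nF)$, and $J(g_n, \cdot)$ is constant on the orbits of $R_K(F)$.
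\item If $\nu(g_nF) \to 0$, then $F$ is a finite union of clopen sets $F_i$ with $\diam (g_nF_i) \to 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Finitely many cosets $Ks$ cover $\Sigma$, so $V = K \cap \bigcap_{s \in \Sigma} s^{-1}Ks$ is open. Choose $\veps$ for $V$ by Lemma \ref{lem:small}. If $\nu(g_jF) \leq \veps$, then $g_{j+1}g_j^{-1}$ conjugates $R_K(g_jF)$ into $K$, hence into $R_K(g_{j+1}F)$. The inclusion in (i) follows by induction. For $k \in R_K(F)$ we then have $g_nk \in Kg_n$, so $J(g_n,ky) = J(g_nk,y) = J(g_n,y)$.

For (ii), we may replace $F$ by $g_NF$ and $g_n$ by $g_{N+n}g_N^{-1}$, and so assume that $\nu(g_nF) \leq \veps$ for all $n$. Let the $F_i$ be the orbits of $R_K(F)$ in $F$. By (i), $g_nF_i$ lies in one orbit of $R_K(g_nF)$. By Lemma \ref{lem:small}, these groups eventually lie in any given neighbourhood of $e$. So the diameters of their orbits tend to zero.
\end{proof}

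\subsection{A random walk argument}

Two points $y,z$ are \emph{proximal} for a group $H$ if $\inf_{h \in H} d(hy,hz) = 0$.

\begin{proposition}\label{prop:compress}
Let $H \leq G$ be an open subgroup, and let $O \subset \Omega$ be an $H$-orbit that carries no $H$-invariant probability measure. Then proximality for $H$ is an equivalence relation on $O$ with clopen classes. The stabiliser in $H$ of each class $B$ is extremely proximal on $B$.
\end{proposition}
\begin{proof}
Let $K \leq H$ be compact open. Choose a compact open set $\Sigma = K\Sigma K \subset H$ so large that $\Sigma y = O$ for all $y \in O$, and that no probability measure on $O$ is fixed by all elements of $\Sigma$. The first is possible because $K$ has finitely many orbits, the second by compactness of the space of probability measures.

Let $\mu$ be the normalised restriction of a Haar measure to $\Sigma$. By the Markov--Kakutani theorem there is a probability measure $\nu$ on $O$ with
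\[
  \nu(E) = \int_\Sigma \nu(sE) \rmd\mu(s) \qquad \text{for all Borel sets } E \subset O.
\]
It is $K$-invariant because $\mu$ is right $K$-invariant. It has full support in $O$ because the sets $sE$, $s \in \Sigma$, cover $O$ whenever $E$ is non-empty. Extend $\nu$ to a $K$-invariant finite measure of full support on $\Omega$, and let $\veps$ be given by Lemma \ref{lem:transport}.

Let $s_1, s_2, \dots$ be independent with law $\mu$ and put $g_n = s_n \cdots s_1$. For clopen $F \subset O$ and $y \in O$, the sequences $\nu(g_nF)$ and $J(g_n,y)$ are non-negative martingales.

\medskip\noindent
\textit{Step 1. For every $y \in O$, almost surely $J(g_n,y) \to 0$.}
The martingale converges almost surely. Its successive ratios $J(s_{n+1}, g_ny)$ take only finitely many values. So it suffices to show that they differ from $1$ infinitely often. Since $\nu|_O$ is not $\Sigma$-invariant, there are non-empty clopen sets $\Sigma_0 \subset \Sigma$ and $Z \subset O$ with $J \neq 1$ on $\Sigma_0 \times Z$. The function $z \mapsto \mu\{s \mid sz \in Z\}$ is positive and lower semi-continuous on $O$, hence at least some $p > 0$. Conditionally on $s_1, \dots, s_n$, we thus have $J(s_{n+2}, g_{n+1}y) \neq 1$ with probability at least $p\mu(\Sigma_0)$. So this happens infinitely often almost surely.

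\medskip\noindent
\textit{Step 2. There is a finite set $S \subset O$ with the following property. For every clopen set $F \subset O \setminus S$ there are $h_n \in H$ and a finite clopen cover $F = \bigcup_i F_i$ such that $\diam(h_nF_i) \to 0$.}
Let $F \subset O$ be clopen, and let $F_1, \dots, F_r$ be its $R_K(F)$-orbits, with points $y_i \in F_i$. By Doob's inequality, $\sup_n \nu(g_nF) \leq \veps$ with probability at least $1 - \nu(F)/\veps$. On this event, Lemma \ref{lem:transport}(i) and Step 1 give
\[
  \nu(g_nF) = \sum_{i=1}^r \nu(F_i) J(g_n,y_i) \longrightarrow 0 \quad \text{almost surely.}
\]
Call $F$ \emph{bad} for a trajectory $(g_n)$ if $\nu(g_nF)$ does not tend to $0$. We have shown that $F$ is bad with probability at most $\nu(F)/\veps$. So in any clopen partition of $O$, the expected number of bad cells is at most $1/\veps$. In particular, some trajectory has at most $1/\veps$ bad cells.

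Choose such trajectories for a sequence of partitions with mesh tending to zero. Along a subsequence, the bad cells converge to a set $S$ of at most $1/\veps$ points. A clopen set $F \subset O \setminus S$ misses all bad cells of one of these partitions. So $\nu(g_nF) \to 0$ along the corresponding trajectory, and Lemma \ref{lem:transport}(ii) applies.

\medskip\noindent
\textit{Step 3. The proximal relation $\sim$ on $O$.}
By Step 2, some non-empty open set consists of mutually proximal points. By transitivity, $\sim$ contains a neighbourhood of the diagonal. Away from the diagonal, $\sim$ and its complement are unions of $H$-orbits, which are open. So $\sim$ is clopen in $O \times O$.

Suppose that $y \sim y' \sim z$. Choose $h_n \in H$ such that $h_ny$ and $h_ny'$ converge to the same point $x$, and $h_nz \to z'$. Then $x \sim z'$, since $\sim$ is closed. So $h_ny \sim h_nz$ for large $n$, since $\sim$ is open. Hence $y \sim z$. Thus $\sim$ is an $H$-invariant equivalence relation with finitely many clopen classes.

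Moreover, $H$ can map any finite subset of a class into any non-empty open set $D \subset O$. We argue by induction on the size of the subset. Suppose that $h_n$ sends all its points but one towards $x$, and the last one towards $z'$. Then $x \sim z'$, so by transitivity on $O$ some $h \in H$ maps both $x$ and $z'$ into $D$. Take $hh_n$ for large $n$.

\medskip\noindent
\textit{Step 4. Extreme proximality.}
Let $B$ be a class and let $D, D' \subset B$ be non-empty and clopen, with $D \neq B$. By Step 3 there is $h \in H$ with $hB = B$ and $h(S \cap B) \subset D$. Apply Step 2 to $F = B \setminus h^{-1}D$. Passing to a subsequence, we may assume that $h_nB$ is a fixed class $B'$, and that $h_nF$ converges to a finite subset of $B'$. Step 3 gives $h' \in H$ mapping this finite set into $D'$. For large $n$, the element $h'h_nh^{-1}$ stabilises $B$ and maps $B \setminus D$ into $D'$.
\end{proof}

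Local decomposability allows us to prescribe two points while compressing.

\begin{lemma}\label{lem:two-points}
Let $H \leq G$ be an open subgroup that stabilises a clopen set $B$ and is extremely proximal on it. Let $y \neq z$ and $y' \neq z'$ be points of $B$, let $E \subset B \setminus \{y\}$ be closed, and let $U$ be a neighbourhood of $z'$. Then there is $h \in H$ with $hy = y'$, $hz = z'$ and $hE \subset U$.
\end{lemma}
\begin{proof}
We may assume that $z \in E$. Let $K \leq H$ be compact open. Choose clopen sets with $y \in C \subset B \setminus E$ and $z' \in C' \subset (U \cap B) \setminus \{y'\}$. By \eqref{eq:orbits}, the sets $D = R_K(C)y$ and $D' = R_K(C')z'$ are clopen. Let $h_0 \in H$ map $B \setminus D$ into $D'$. As $y' \notin D'$, we have $h_0^{-1}y' = ky$ for some $k \in R_K(C)$. As $h_0z \in D'$, we have $k'h_0z = z'$ for some $k' \in R_K(C')$. Put $h = k'h_0k$.
\end{proof}

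For $\omega \in \Omega$, let $G^0_\omega$ be the group of elements that fix a neighbourhood of $\omega$ pointwise. It is the union of the groups $R(C)$ with $\omega \notin C$.

\begin{corollary}\label{cor:boundary}
If $\Omega$ is a $G$-boundary, then $G$ is extremely proximal and 2-transitive on $\Omega$, and $G^0_\omega$ is transitive on $\Omega \setminus \{\omega\}$ for every $\omega$.
\end{corollary}
\begin{proof}
A non-trivial boundary carries no invariant probability measure, and all its pairs of points are proximal. So Proposition \ref{prop:compress} and Lemma \ref{lem:two-points} give the first two claims. Let $C$ be a proper non-empty clopen set and $D \subset C$ an orbit of $R_K(C)$. Given $y,z \neq \omega$, Lemma \ref{lem:two-points} provides $g$ with $gy, gz \in D$ and $g\omega \notin C$. Some element of $g^{-1}R_K(C)g \subset G^0_\omega$ maps $y$ to $z$.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

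In this section $\Omega$ is moreover a $G$-boundary. We distinguish whether or not the rigid stabilisers of proper clopen sets preserve probability measures on their orbits.

\subsection{Rigid stabilisers without invariant measures}

\begin{proposition}\label{prop:flexible}
Assume that for some proper clopen set $C_0$, an orbit of $R(C_0)$ carries no invariant probability measure. Then $R(C)$ is extremely proximal on $C$ for every non-empty clopen set $C$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:compress} to the open subgroup $R(C_0)R(\Omega \setminus C_0)$. We obtain a non-empty clopen set $B_0 \subset C_0$ whose stabiliser in $R(C_0)$ is extremely proximal on it. Call the $G$-translates of $(C_0,B_0)$ \emph{flexible pairs}. Lemma \ref{lem:two-points}, applied to $G$, shows the following.
\begin{equation}\label{eq:flexible}
  \parbox{0.8\linewidth}{If $E \subset \Omega$ is closed and $\omega \notin E$, then there is a flexible pair $(C',B')$ with $E \subset B'$ and $\omega \notin C'$.}
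\end{equation}

Let $C$ be clopen and let $y \neq y'$ be points of $C$. We claim that there is a flexible pair $(C',B')$ with $C' \subset C$ and $y,y' \in B'$. By \eqref{eq:flexible}, choose a flexible pair $(C_1,B_1)$ with $y,y' \in B_1$. Then choose a flexible pair $(C_2,B_2)$ with
\[
  (\Omega \setminus C) \cup (\Omega \setminus C_1) \cup \{y'\} \subset B_2 \quad \text{and} \quad y \notin C_2 .
\]
Apply Lemma \ref{lem:two-points} to the stabiliser of $B_2$ in $R(C_2)R(\Omega \setminus C_2)$, and keep the component in $R(C_2)$. This gives $h \in R(C_2)$ with $hy' = y'$ and $h(\Omega \setminus C) \subset \Omega \setminus C_1$. Since $y \notin C_2$, also $hy = y$. So $(h^{-1}C_1, h^{-1}B_1)$ proves the claim.

The stabiliser of $B'$ in $R(C') \leq R(C)$ is minimal on $B'$ and has open orbits, so it is transitive on $B'$. Hence $R(C)$ is transitive on $C$, and any two points of $C$ are proximal for $R(C)$. An $R(C)$-invariant probability measure on $C$ would have full support. It would restrict to a non-zero invariant measure on $B'$, which is impossible. Now apply Proposition \ref{prop:compress} to $R(C)R(\Omega \setminus C)$.
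\end{proof}

\subsection{An invariant cross-ratio}

\begin{proposition}\label{prop:tree}
Assume that for every proper clopen set $C$, each orbit of $R(C)$ carries an invariant probability measure. Then $G$ acts on a thick locally finite tree $T$ such that $\Omega \cong \partial T$ equivariantly.
\end{proposition}
\begin{proof}
Fix $K$, $\nu$ and $J$ as in Section \ref{sec:ld}.

\medskip\noindent
\textit{Step 1. Measures on the punctured boundary.}
By \eqref{eq:orbits}, an invariant probability measure on an orbit of $R(C)$ in $C$ has a positive, locally constant density with respect to $\nu$. So $J(g,y) = 1$ whenever $g \in G^0_\omega$ fixes $y \neq \omega$. By Corollary \ref{cor:boundary}, $G^0_\omega$ is transitive on $\Omega \setminus \{\omega\}$. Hence there is a function $\rho_\omega \colon \Omega \setminus \{\omega\} \to (0,\infty)$, unique up to a scalar, such that
\[
  \rho_\omega(gy) J(g,y) = \rho_\omega(y) \qquad (g \in G^0_\omega).
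\]
It is locally constant by \eqref{eq:orbits}. Since $hG^0_\omega h^{-1} = G^0_{h\omega}$, uniqueness gives constants $c(h,\omega) > 0$ with
\begin{equation}\label{eq:equivariance}
  \rho_{h\omega}(hy) J(h,y) = c(h,\omega) \rho_\omega(y) \qquad (h \in G,\ y \neq \omega).
\end{equation}
If $h$ fixes $\omega$, it thus multiplies the Radon measure $m_\omega = \rho_\omega \nu$ by $c(h,\omega)$. Evaluating \eqref{eq:equivariance} at a second fixed point gives
\begin{equation}\label{eq:fixed}
  c(h,\omega) = J(h,y) \qquad \text{whenever } h \text{ fixes } \omega \text{ and } y \neq \omega .
\end{equation}
On the compact group $K_\omega$, the homomorphism $c(\cdot,\omega)$ is bounded, hence trivial. So we can normalise the functions $\rho_\omega$ such that $\rho(\omega,y) = \rho_\omega(y)$ is $K$-invariant. Then $\rho$ is locally constant on pairs of distinct points.

\medskip\noindent
\textit{Step 2. A north--south element.}
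Let $y \neq \omega$, and let $F$ be a clopen set containing $\omega$ but not $y$. By Lemma \ref{lem:two-points} there is $a \in G$ fixing $y$ and $\omega$ with $aF \subsetneq F$. Comparing $m_y(aF)$ with $m_y(F)$, and $m_\omega(a(\Omega \setminus F))$ with $m_\omega(\Omega \setminus F)$, we find
\[
  \lambda := c(a,y) < 1 < c(a,\omega) =: t .
\]
So $m_y(a^nF) \to 0$, and therefore $\nu(a^nF) \to 0$. By Lemma \ref{lem:transport}(ii), the $a$-invariant set $\bigcap_{n \geq 0} a^nF$ is finite. If it contained a point $z \neq \omega$, then some power $a^k$ with $k \geq 1$ would fix $y$, $\omega$ and $z$. By \eqref{eq:fixed} we would have $\lambda^k = J(a^k,z) = t^k$, which is absurd. So $\bigcap_{n \geq 0} a^nF = \{\omega\}$. By symmetry, $\bigcap_{n \geq 0} a^{-n}(\Omega \setminus F) = \{y\}$. Thus
\begin{equation}\label{eq:fundamental}
  \Omega \setminus \{y,\omega\} = \bigsqcup_{n \in \mathbb Z} a^n (F \setminus aF).
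\end{equation}

\medskip\noindent
\textit{Step 3. The function $\rho$ tends to infinity at the diagonal.}
By \eqref{eq:equivariance},
\[
  \frac{\rho_\omega(az)}{\rho_y(az)} = \frac{t}{\lambda} \cdot \frac{\rho_\omega(z)}{\rho_y(z)} \qquad (z \neq y, \omega).
\]
The function $\rho_y$ is bounded below on $F$, and $\rho_\omega/\rho_y$ is bounded below on the compact set $F \setminus aF$. So $\rho_\omega$ is at least a fixed positive multiple of $(t/\lambda)^n$ on $a^n(F \setminus aF)$, for $n \geq 0$. Hence $\rho_\omega(z) \to \infty$ as $z \to \omega$.

Here $\omega$ was arbitrary. Further, $\rho$ is $K$-invariant, and $K$ is equicontinuous with finitely many orbits. So $\rho(\omega,z) \to \infty$ uniformly as $d(\omega,z) \to 0$. Away from any neighbourhood of the diagonal, $\rho$ takes finitely many values. In particular $\inf \rho > 0$.

\medskip\noindent
\textit{Step 4. The action on triples.}
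By \eqref{eq:equivariance}, the cross-ratio
\[
  [z,z';x,x'] = \frac{\rho(z,z')\,\rho(x,x')}{\rho(z,x')\,\rho(x,z')}
\]
of four distinct points is $G$-invariant. Let $E \subset \Omega^{(3)}$ be compact. We claim that the set $G_E = \{g \in G \mid gE \cap E \neq \emptyset\}$ is equicontinuous on $\Omega$.

Otherwise there are $g_n \in G_E$ and points $z_n, z_n'$, converging to a common limit $z$, such that $d(g_nz_n, g_nz_n')$ is bounded away from zero. Choose triples $\tau_n \in E$ with $g_n\tau_n \in E$. We may assume that they converge. Two coordinates $x_n, x_n'$ of $\tau_n$ then have limits different from $z$. By Step 3, $[z_n,z_n';x_n,x_n'] \to \infty$. After applying $g_n$, however, the numerator of the cross-ratio is bounded above, and its denominator is at least $(\inf \rho)^2$. This contradicts invariance and proves the claim.

As $G_E$ is symmetric, it is relatively compact in $\Homeo(\Omega)$ by the Arzel\`a--Ascoli theorem. Let $L$ be the closure of $G$ in $\Homeo(\Omega)$. If $E'$ is a compact neighbourhood of $E$, then $\{h \in L \mid hE \cap E \neq \emptyset\}$ lies in the closure of $G_{E'}$. So $L$ is locally compact and acts properly on $\Omega^{(3)}$. By 2-transitivity and \eqref{eq:fundamental}, every triple can be moved into the compact set $\{y\} \times \{\omega\} \times (F \setminus aF)$. Theorem \ref{thm:recognition} now provides the tree.
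\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Propositions \ref{prop:flexible} and \ref{prop:tree}, one of the two statements holds. In case (i), the rigid stabiliser of the set of ends of a half-tree fixes a vertex. It thus preserves a measure of full support, so (ii) fails.
\end{proof}

\section{Relating rigid stabilisers and vertex stabilisers}

Until the proofs of the main results, we assume that $G$ is topologically simple and satisfies (i) of Theorem \ref{thm:dichotomy}. We identify $\Omega$ with $\partial T$. By simplicity, $G$ preserves the bipartition of $T$. Its closure $\overline G$ in $\Aut(T)$ is 2-transitive on $\partial T$, so $G$ is transitive on edges. Hence $G = G_v *_{G_f} G_w$ for an edge $f = \{v,w\}$.

\begin{lemma}\label{lem:amalgam}
If $R(C)$ is compact, respectively amenable, for one non-empty clopen set $C$, then so are the vertex stabilisers.
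\end{lemma}
\begin{proof}
Write $\mathcal P$ for the property in question. By extreme proximality, the rigid stabiliser of every proper clopen set is conjugate to a closed subgroup of $R(C)$, and so has $\mathcal P$.

Let $x,x'$ be distinct neighbours of $v$. Choose ends $\xi,\xi',\xi''$ behind $x$, $x'$ and a third neighbour, respectively. By Corollary \ref{cor:boundary}, some $u \in G^0_{\xi''}$ maps $\xi$ to $\xi'$. It fixes a ray towards $\xi''$ and maps the line $(\xi'',\xi)$ onto $(\xi'',\xi')$. So it fixes $v$ and maps $x$ to $x'$.

Every clopen set has a finite $G_v$-orbit. There is therefore a finite $G_v$-invariant family $\mathcal C$ of proper non-empty clopen sets, closed under complements, such that the groups $R(D) \cap G_v$, $D \in \mathcal C$, generate a group that is transitive on the neighbours of $v$. Let $G' \leq G_v$ be the kernel of the action on $\mathcal C$, which is open and of finite index. The groups $R(D) \cap G'$ are normal in $G'$. Their product $N$ is normal in $G_v$, is open by local decomposability, and has $\mathcal P$. In $G_v/N$, the groups $R(D) \cap G_v$ have finite images, which are permuted by conjugation. By Dietzmann's lemma these images generate a finite normal subgroup.

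Its preimage $A_v$ is an open normal subgroup of $G_v$ that has $\mathcal P$ and is transitive on the neighbours of $v$. Define $A_w \leq G_w$ in the same way. Then $A_f = (A_v \cap G_f)(A_w \cap G_f)$ is an open normal subgroup of $G_f$ with $\mathcal P$, and
\[
  A_vA_f \cap G_f = A_f = A_wA_f \cap G_f .
\]
By the normal form theorem for amalgams, the group $H = \langle A_vA_f, A_wA_f \rangle$ satisfies $H \cap G_f = A_f$. It is transitive on edges, so $G = HG_f$. It is normalised by $G_f$, hence normal in $G$. Being open, it equals $G$. So $G_f = A_f$ has $\mathcal P$, and so do $G_v$ and $G_w$, which contain it with finite index.
\end{proof}

\subsection{The Furstenberg boundary}

\begin{proposition}\label{prop:free}
If the vertex stabilisers are not amenable, then $G$ acts freely on $\fb G$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:CLM}, it suffices to derive a contradiction from a relatively amenable closed subgroup $H$ and a compact set $Q \subset G \setminus \{e\}$ that meets all conjugates of $H$.

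We first find a finite set $S \subset \Omega$ that is preserved by no element of $Q$. By compactness, there are non-empty clopen sets $D_1, \dots, D_l$ such that every $q \in Q$ moves some $D_i$ off itself. Choose distinct points $\omega_i \in D_i$. Let $S_i \subset D_i$ consist of $i$ points close to $\omega_i$, and put $S = \bigcup_i S_i$. The set $Q \cup Q^{-1}$ is equicontinuous. So if the $S_i$ are small enough, any $q \in Q$ preserving $S$ permutes them. It then preserves each $S_i$, since their cardinalities differ. This is impossible.

By compactness of $Q$ again, the points of $S$ have disjoint neighbourhoods $B_1, \dots, B_m$, each the set of ends of a half-tree, with the following property. Writing $B = \bigcup_j B_j$,
\begin{equation}\label{eq:displaced}
  \text{for every } q \in Q \text{ there is } i \text{ such that } B_i \cap qB = \emptyset .
\end{equation}
The group $R(B_i)$ is non-amenable by Lemma \ref{lem:amalgam}. It is residually finite, since it fixes a vertex. So it has an open subgroup $E_i$ with a compact open normal subgroup $N_i$ such that $\Lambda_i = E_i/N_i$ is non-amenable. The group $W_i = E_i R(\Omega \setminus B_i)$ is open in $G$. Let $\varphi_i \colon W_i \to \Lambda_i$ be the projection. Then $A_i = \varphi_i(H \cap W_i)$ is amenable.

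Put $\Gamma = E_1 \cdots E_m$ and $V = N_1 \cdots N_m R_K(\Omega \setminus B)$, for some compact open $K$.The compact open subgroup $V$ lies in the kernel of every $\varphi_i$. Cover $Q$ by cosets $Vq_1, \dots, Vq_r$ with $q_k \in Q$. For each $\gamma \in \Gamma$ choose $q_\gamma \in Q$ with $\gamma q_\gamma \gamma^{-1} \in H$.

Suppose that $q_\gamma$ and $q_\delta$ both lie in $Vq_k$, and let $i$ be given by \eqref{eq:displaced} for $q_k$. As $V$ preserves $B_i$, we have $B_i \cap q_\delta B = \emptyset$. So $q_\delta \gamma^{-1} \delta q_\delta^{-1} \in R(\Omega \setminus B_i)$. The element
\[
  (\gamma q_\gamma \gamma^{-1})(\delta q_\delta \delta^{-1})^{-1}
  = \gamma \cdot (q_\gamma q_\delta^{-1}) \cdot (q_\delta \gamma^{-1}\delta q_\delta^{-1}) \cdot \delta^{-1}
\]
therefore lies in $H \cap W_i$, and its image is $\varphi_i(\gamma\delta^{-1})$. Consequently $\Gamma$ is covered by $r$ cosets of subgroups of the form $\Gamma \cap \varphi_i^{-1}(A_i)$. By Neumann's lemma, some $A_i$ has finite index in $\Lambda_i$. This contradicts non-amenability of $\Lambda_i$.
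\end{proof}

\subsection{Gelfand pairs}

\begin{proposition}\label{prop:gelfand}
The group $G$ admits a Gelfand pair if and only if it acts properly on $T$.
\end{proposition}
\begin{proof}
If the action is proper, then $G = \overline G$, and the compact group $G_v$ is transitive on the spheres around $v$. So $g^{-1} \in G_vgG_v$ for all $g$, and $(G,G_v)$ is a Gelfand pair by Gelfand's trick.

Conversely, let $(G,K)$ be a Gelfand pair with $K$ compact open. Then $K$ fixes a vertex $v$. Let $\nu$ be the $\overline G_v$-invariant probability measure on $\Omega$. Let $a \in G$ be hyperbolic, with attracting end $\omega$, and put $\lambda = J(a,\omega) < 1$. There is a clopen neighbourhood $U$ of $\omega$ with $aU \subset U$ on which $J(a,\cdot) = \lambda$. Near the repelling end, $J(a,\cdot) > 1$. Every $\langle a \rangle$-orbit spends a uniformly bounded number of steps outside these two neighbourhoods. So there is $0 < c \leq 1$ with
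\begin{equation}\label{eq:lower}
  J(a^m,z) \geq c\lambda^m \qquad (z \in \Omega,\ m \geq 0).
\end{equation}
Let $\veps$ be given by Lemma \ref{lem:transport} for $\Sigma = \{a,a^{-1}\}$. Choose a non-empty clopen set $C \subset U$ with $\nu(C) \leq c\veps$, so small that $R(C)$ fixes $v$.

We claim that $R_K(C)$ is normal in $R(C)$. Let $u \in R(C)$ and $n \geq 1$. The Gelfand property allows us to write
\[
  a^nu = k_1 u k_2 a^n k_3 \qquad \text{with } k_1,k_2,k_3 \in K .
\]
Since $u$ and $K$ preserve $\nu$, we have $\nu(a^nk_3C) = \nu(a^nuC) = \lambda^n\nu(C)$. By \eqref{eq:lower}, it follows that
\[
  \nu(a^jk_3C) \leq c^{-1}\lambda^{j-n}\nu(a^nk_3C) \leq \veps \qquad (0 \leq j \leq n).
\]
Lemma \ref{lem:transport}(i) now shows that $k_2a^nk_3$ conjugates $R_K(C)$ into $R_K(k_2a^nk_3C)$. The set $k_2a^nk_3C$ has measure $\lambda^n\nu(C)$. So for large $n$, its rigid stabiliser in $K$ lies in $K \cap u^{-1}Ku$, by Lemma \ref{lem:small}. Hence
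\[
  a^n u R_K(C) u^{-1} a^{-n} \subset K \cap R(a^nC) = R_K(a^nC).
\]
All the sets $a^jC$ with $j \geq 0$ have measure at most $\veps$. So Lemma \ref{lem:transport}(i) for the sequence $(a^{-j})_j$ gives $uR_K(C)u^{-1} \subset R_K(C)$. This proves the claim.

Pick $k \in R_K(C) \setminus \{e\}$ and a non-empty clopen set $D \subset C$ with $kD \cap D = \emptyset$. For $u \in R(D)$, the commutator $u \cdot ku^{-1}k^{-1}$ lies in the compact set $K \cap R(D)R(\Omega \setminus D)$. Its component in $R(D)$ is $u$. So $R(D)$ is compact. By Lemma \ref{lem:amalgam}, the vertex stabilisers are compact, which means that the action is proper.
\end{proof}

\subsection{Proofs of the main results}

Suppose that a group $G$ acts on a thick locally finite tree $T$, transitively on $\partial T$ and with amenable vertex stabilisers. Then each end stabiliser $G_\xi$ is cocompact. It is also amenable: the kernel of its Busemann character is an increasing union of amenable open subgroups of $G_\xi$, and the quotient by it is cyclic.

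\begin{proof}[Proof of Theorem \ref{thm:zero-one}]
In case (ii) of Theorem \ref{thm:dichotomy}, $G$ acts freely on $\fb G$ by Theorem \ref{thm:CLM}. In case (i) with non-amenable vertex stabilisers, it does so by Proposition \ref{prop:free}. In both situations there is no cocompact amenable closed subgroup, by Lemma \ref{lem:transitive}. Moreover $\mathrm C(\fb G) \rtimes_r G$ is simple, because Arimoto \cite{Arimoto} proved this for every totally disconnected group with a topologically free boundary. In the remaining case, $G_\xi$ is cocompact and amenable, and the crossed product is not simple by \cite[Corollary 3.3]{Raum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just seen that (ii) implies (i). Assume (i), and let $\Omega$ be the boundary provided by Theorem \ref{thm:CRW}. By Lemma \ref{lem:transitive}, $G$ is transitive on $\Omega$. So $\Omega$ is metrisable and perfect, that is, a Cantor set. By the same lemma, $G$ does not act freely on $\fb G$. Now Theorem \ref{thm:zero-one} and Corollary \ref{cor:boundary} give (ii), for a tree whose space of ends is $\Omega$.

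Let $T$ be any tree as in (ii). By simplicity, $G$ fixes no vertex or edge, so $\partial T$ is a $G$-boundary. The amenable cocompact subgroup $G_\xi$ fixes a point of $\fb G$. So there are equivariant maps between $\partial T$ and $\fb G$ in both directions, and they are inverse to each other. Thus $\partial T \cong \fb G \cong \Omega$. In particular, the action on $\partial T$ is locally decomposable, and Proposition \ref{prop:gelfand} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Put $F = \mathrm{PSL}_2(\mathbb F_p)$, acting on the projective line, and $F' = \mathrm{Alt}(p+1)$. The group $G = G(F,F')^*$ consists of the type-preserving automorphisms of the $(p+1)$-regular tree whose local action lies in $F'$ at all vertices and in $F$ at all but finitely many. We use the following facts from \cite{LB}.
\begin{itemize}
\item $G$ is compactly generated, and contains the type-preserving subgroup of the Burger--Mozes group $U(F)$ as an open subgroup.
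\item Its vertex stabilisers are increasing unions of compact open subgroups. They are non-compact because $F \neq F'$.
\item $G$ is simple, because $F$ is transitive and $F'$ is generated by the derived subgroups of its point stabilisers.
\end{itemize}
As $F$ is 2-transitive, $G$ is 2-transitive on the ends of the tree. The pointwise stabiliser of an edge in $U(F)$ is compact open, and it is the direct product of two infinite half-tree stabilisers. So $G$ is locally decomposable and satisfies (ii) of Theorem \ref{thm:main}, with a non-proper action.
\end{proof}

\begin{remark}
Local decomposability is used essentially through \eqref{eq:orbits}. It lets the random walk control the Jacobian on whole open sets, and it makes the measures $m_\omega$ unique. For a simple group with merely non-trivial rigid stabilisers, we do not know whether these have open orbits. For groups without rigid stabilisers, Problem \ref{prob} calls for a different method. Note also that Theorem \ref{thm:zero-one} concerns the crossed product; it makes no claim about simplicity of $\mathrm C^*_{\mathrm{red}}(G)$ when the action on $\fb G$ is free.
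\end{remark}

\end{document}
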